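\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LB}{\overline{\mathcal{L}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dr}{\frac{d\rho}{\rho}}

\begin{document}

\title{KFP operators with coefficients measurable in time:\\ optimal continuity estimates under\\ Dini and mean oscillation conditions in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hessian $\nabla^2u=(\partial^2_{x_ix_j}u)_{i,j\le m_0}$ of solutions to
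\[
\LL u=\sum_{i,j=1}^{m_0}a_{ij}(x,t)\partial^2_{x_ix_j}u+\sum_{k,j=1}^N b_{jk}x_k\partial_{x_j}u-\partial_tu=f,
\]
where the drift is hypoelliptic and homogeneous, and $a_{ij},f$ are only measurable in $t$. If $a_{ij},f$ are Dini continuous in $x$, then for every bounded strong solution, even one whose derivatives are only locally integrable, $\nabla^2u$ is bounded and uniformly continuous in space \emph{and time}. No log-Dini condition is needed. We determine the optimal modulus of continuity in every direction, and show that the best constant grows exponentially with the Dini integral of the coefficients. For $W^{2,p}$ solutions, $p>1$, a Dini condition on the $L^1$ mean oscillation in $x$ suffices, with the supremum over centres taken outside the integral. Conversely, every non-Dini concave modulus is realized by a coefficient, depending on $t$ and any one space variable, for which $\nabla^2u$ blows up. Finally, for square-Dini mean oscillation we give a necessary and sufficient condition for the scale-invariant Hessian bound at a point.
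\end{abstract}

\section{Introduction and statement of the main results}

The subject of this paper is the equation $\LL u=f$ for a \emph{Kolmogorov--Fokker--Planck} (KFP) operator
\begin{equation}\label{L}
\LL u=\sum_{i,j=1}^{m_0}a_{ij}(x,t)\partial^2_{x_ix_j}u+Yu,\qquad Yu=\sum_{k,j=1}^Nb_{jk}x_k\partial_{x_j}u-\partial_tu,
\end{equation}
with $1\le m_0\le N$. We write $\xi=(x,t)$, $\eta=(y,s)$, $S_T=\R^N\times(-\infty,T)$ and $x'=(x_1,\dots,x_{m_0})$. The symbols $\nabla,\nabla^2,\Delta$ \emph{always refer to the variables $x'$}, so that $\LL u=a:\nabla^2u+Yu$. Two hypotheses are in force throughout.

\begin{itemize}
\item[\textbf{(H1)}] The matrix $a=(a_{ij})$ is measurable and symmetric, and $\nu I\le a\le\nu^{-1}I$ on $\R^{N+1}$ for some $\nu\in(0,1]$.
\item[\textbf{(H2)}] There are integers $m_0\ge m_1\ge\dots\ge m_\ell\ge1$ with sum $N$ such that
\[
B=(b_{jk})=\begin{pmatrix}0&0&\cdots&0&0\\ B_1&0&\cdots&0&0\\ \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_\ell&0\end{pmatrix},
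\]
where each block $B_j$ has size $m_j\times m_{j-1}$ and rank $m_j$.
\end{itemize}

Such operators go back to Kolmogorov \cite{Ko}, and for constant $a$ they are basic examples in H\"ormander's theory \cite{Ho}. Their geometry was described by Lanconelli and Polidoro \cite{LP}. Put $E(t)=e^{-tB}$.

\begin{itemize}
\item[(a)] $\nabla$ and $Y$ are left invariant for the group law $(y,s)\circ(x,t)=(x+E(t)y,t+s)$. Left and right translations preserve Lebesgue measure.
\item[(b)] $\nabla$ and $Y$ are homogeneous, of degrees $1$ and $2$, for the dilations $D(\lambda)(x,t)=(D_0(\lambda)x,\lambda^2t)$. Here $D_0(\lambda)=\mathrm{diag}(\lambda^{q_i})$, and $q_i=2j+1$ on the $j$-th block. Moreover $E(\lambda^2t)=D_0(\lambda)E(t)D_0(1/\lambda)$.
\end{itemize}
We set $Q=\sum q_i$ and $\|x\|=\sum|x_i|^{1/q_i}$, and use the quasi-distance
\[
d(\xi,\eta)=\|x-E(t-s)y\|+|t-s|^{1/2}.
\]

For coefficients that are H\"older continuous in $x$ and measurable in $t$, Schauder estimates were proved in \cite{CHM,BB,HW,DY2,LPP}. Dong and Wang \cite{DW} recently showed that the regularity of the data in the degenerate variables cannot simply be dropped. For data that are Dini continuous jointly in $(x,t)$, the continuity of $\nabla^2u$ is due to Polidoro, Rebucci and Stroffolini \cite{PRS}; see also \cite{Lo}, and \cite{IR} for pointwise results.

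The work closest to ours is that of Biagi, Bramanti and Stroffolini \cite{BBS}. They take $a,f$ Dini continuous in $x$, and a function $u$ for which $\nabla u,\nabla^2u,Yu$ are \emph{already known} to be bounded and Dini continuous in $x$. With $\omega_g$ denoting the modulus of continuity of $g$ in $x$, and
\[
\mathcal M_g(r)=\omega_g(r)+\int_0^r\frac{\omega_g(\rho)}{\rho}\,d\rho+r\int_r^\infty\frac{\omega_g(\rho)}{\rho^2}\,d\rho,
\]
they bound $\|\nabla^2u\|_\infty$, and they bound $\omega_{\nabla^2u}(r)$ by a multiple of $\mathcal M_f(cr)+\mathcal M_a(cr)+r^\alpha$, $\alpha<1$. Continuity in time is obtained there only for log-Dini data and on compact sets. Its modulus comes from applying the map $\omega\mapsto\mathcal M$ twice, and is evaluated at $d(\xi,\eta)+|t-s|^{1/q_N}$.

We remove these restrictions, weaken the Dini condition, and show that the resulting estimates are optimal.

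\bigskip
\noindent\emph{Statement of the main results.} For $1\le p\le\infty$, $W^{2,p}(\Omega)$ denotes the space of $u$ such that $u,\nabla u,\nabla^2u,Yu\in L^p(\Omega)$. We use the boxes and backward cylinders
\[
K_r=\{x:|x_i|<r^{q_i}\text{ for all }i\},\qquad \C_r=K_r\times(-r^2,0),\qquad \C_r(\xi)=\xi\circ\C_r,
\]
and the averages $[g]_{p,\C}=(|\C|^{-1}\int_\C|g|^p)^{1/p}$ and $[g]_\C=[g]_{1,\C}$.

\begin{definition}[Partial moduli]
For a bounded function $g$ on $S_T$, $T\le\infty$, put
\[
\omega_g(r)=\operatorname*{ess\,sup}_{t<T}\sup_{\|x-y\|\le r}|g(x,t)-g(y,t)|,\qquad \|g\|_{\mathcal D}=\|g\|_\infty+\int_0^1\omega_g(\rho)\dr .
\]
For $\xi=(x,t)$, let $g_{\xi,r}(s)$ be the mean of $g(\cdot,s)$ over $E(s-t)x+K_r$, and put
\[
\mu_{g,p}(\xi,r)=[g-g_{\xi,r}]_{p,\C_r(\xi)},\qquad \mu_g=\mu_{g,1},\qquad I_g(r)=\sup_{\xi\in S_T}\int_0^r\mu_g(\xi,\rho)\dr .
\]
\end{definition}

All our continuity estimates involve the weight
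\begin{equation}\label{kappa}
\kappa(\rho)=\kappa_{\xi,\eta}(\rho)=\min\Big\{1,\ \frac{|x'-y'|}{\rho}+\frac{d(\xi,\eta)^2}{\rho^2}\Big\}.
\end{equation}

\begin{theorem}[Global continuity estimates in space-time]\label{T1}
Assume that $A=\int_0^1\omega_a(\rho)\,d\rho/\rho<\infty$. Let $T\le\infty$, let $u\in W^{2,1}_{\rm loc}(S_T)\cap L^\infty(S_T)$, and suppose that $f=\LL u$ satisfies $\|f\|_{\mathcal D}<\infty$. Then, with $c=c(\nu,B)$,
\[
\|\nabla^2u\|_\infty+\|Yu\|_\infty\le\HH:=c\,e^{cA}\big(\|u\|_\infty+\|f\|_{\mathcal D}\big).
\]
Moreover, $\nabla^2u$ has a continuous representative, and for all $\xi,\eta\in S_T$
\begin{equation}\label{E1}
|\nabla^2u(\xi)-\nabla^2u(\eta)|\le c\int_0^1\kappa(\rho)\big(\omega_f(\rho)+\HH\,\omega_a(\rho)\big)\dr+c\,\HH\,\kappa(1).
\end{equation}
\end{theorem}

With $r=d(\xi,\eta)$ we have $\kappa(\rho)\le2\min\{1,r/\rho\}$. The right side of \eqref{E1} is therefore at most $c\mathcal M_f(r)+c\HH(\mathcal M_a(r)+r)$. So the modulus obtained in \cite{BBS} for equal times holds for all pairs of points, with $r$ in place of $r^\alpha$. The other bounds in the main theorem of \cite{BBS}, on $\omega_{Yu}$ and on the H\"older norms of $u$ and $\nabla u$, follow from the equation and the interpolation inequality \cite[Thm.~4.2]{BB}.

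Theorem \ref{T1} will be deduced from a result in which the coefficients need not be continuous in $x$.

\begin{definition}[Admissible radii]\label{adm}
For $1<p<\infty$, let $\varepsilon_p=\varepsilon(p,\nu,B)\in(0,1)$ be the constant fixed in Section \ref{S4}. A radius $R$ is \emph{$p$-admissible} if
\begin{equation}\label{V}
\mu_a(\eta,\rho)\le\varepsilon_p\qquad\text{for all }\eta\in\R^{N+1}\text{ and }0<\rho\le R/\varepsilon_p .
\end{equation}
\end{definition}

Every small radius is admissible if $\sup_\eta\mu_a(\eta,\rho)\to0$ as $\rho\to0$. By \eqref{mono} below, this is the case if $I_a(r)\to0$ as $r\to0$.

\begin{theorem}[Estimates by mean oscillations]\label{T2}
Let $1<p<\infty$ and let $R$ be $p$-admissible. The following hold with $c=c(p,\nu,B)$.

\emph{(i)} If $u\in W^{2,p}(\C_R(\xi))$ and $f=\LL u$ is bounded, then for $0<r\le R/2$
\begin{multline*}
[\nabla^2u]_{p,\C_r(\xi)}\le c\exp\Big(c\int_r^R\mu_a(\xi,\rho)\dr\Big)\\
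\times\Big\{R^{-2}[u]_{\C_R(\xi)}+\|f\|_\infty+\int_r^R\mu_f(\xi,\rho)\dr\Big\}.
\end{multline*}

\emph{(ii)} Let $u\in W^{2,p}_{\rm loc}(S_T)\cap L^\infty(S_T)$, let $f=\LL u$ be bounded, and let $I_a(R)+I_f(R)<\infty$. Then
\[
\|\nabla^2u\|_\infty\le\HH:=c\,e^{cI_a(R)}\big(R^{-2}\|u\|_\infty+\|f\|_\infty+I_f(R)\big).
\]
If also $I_a(r)+I_f(r)\to0$ as $r\to0$, then $\nabla^2u$ is uniformly continuous on $S_T$ with respect to $d$. With $\mu=\mu_f+\HH\mu_a$,
\begin{equation}\label{E2}
|\nabla^2u(\xi)-\nabla^2u(\eta)|\le c\int_0^R\kappa(\rho)\big(\mu(\xi,\rho)+\mu(\eta,\rho)\big)\dr+c\,\HH\,\kappa(R).
\end{equation}
\end{theorem}

Part (i) assumes no Dini condition. The hypothesis of part (ii) is implied by the usual Dini mean oscillation condition, in which $\sup_\xi$ stands inside the integral. Under that condition and for $m_0=N$, the continuity of $\nabla^2u$ was proved by Dong, Escauriaza and Kim \cite{DEK}, following \cite{DK}. An exponential factor as in (i) appears, for elliptic systems and $L^2$ oscillations, in \cite{Ng}. For elliptic $W^{2,1}$ solutions and the Dini condition, see \cite{EM}. We do not treat $p=1$ under the hypotheses of Theorem \ref{T2}.

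\begin{theorem}[Optimality]\label{T3}
Let $\omega:(0,\infty)\to(0,\frac12]$ be non-decreasing, with $\omega(\rho)/\rho$ non-increasing. The following hold with $c=c(B)$.

\emph{(i)} Let $a=I$ and $\int_0^1\omega(\rho)\,d\rho/\rho<\infty$. For every $\xi=(x,t)$ with $t\le0$ and $0<r=d(\xi,0)\le1$ there is $u\in W^{2,\infty}(S_0)$, with $\nabla^2u$ continuous on $\overline{S_0}$, such that $f=\LL u$ satisfies $\|u\|_\infty\le\|f\|_\infty\le\omega(1)$, $\omega_f\le c\,\omega$, and
\begin{equation}\label{E3}
c\,|\nabla^2u(\xi)-\nabla^2u(0)|\ge\int_0^r\frac{\omega(\rho)}{\rho}\,d\rho+|x'|\int_r^1\frac{\omega(\rho)}{\rho^2}\,d\rho .
\end{equation}

\emph{(ii)} For each $j\in\{1,\dots,N\}$ there are a scalar matrix $a=a(x_j,t)$, with $\nu=\frac12$ and $\omega_a\le c\,\omega$, and a function $u$ on $S_0$ with the following properties. We have $|u|\le c$, and $u\in W^{2,\infty}(S_T)$ for every $T<0$. The function $\LL u$ is smooth with bounded derivatives, does not depend on $\omega$, and vanishes for $t>-1$. Finally,
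\begin{equation}\label{E4}
c\,[\nabla^2u]_{\C_r}\ge\exp\Big(\frac1c\int_r^1\omega(\rho)\dr\Big)\qquad\text{for }0<r\le1 .
\end{equation}
\end{theorem}

For the data in (i), the right side of \eqref{E1} is at most a constant times that of \eqref{E3}; see Section \ref{S6}. Thus \eqref{E1} is sharp in every direction. By (ii), the Dini condition on the leading coefficients is necessary \emph{in each single space variable}, among conditions on such a modulus $\omega$. Also by (ii), the exponential factors in Theorems \ref{T1} and \ref{T2} are optimal, apart from the value of $c$. Elliptic counterexamples can be found in \cite{JMV,EM}. In those of \cite{DW}, the oscillation sits in $f$ or in a zeroth-order coefficient.

To go beyond the Dini condition one must therefore look at more than a modulus. We work at the origin. Put $r_k=2^{-k}$ and $\C^k=\C_{r_k}$, and for a bounded $g$ define
\begin{equation}\label{bar}
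\bar g(t)=g_{0,r_k}(t)\qquad\text{for }-r_k^2<t\le-r_{k+1}^2,\quad k\ge0 .
\end{equation}
Let $\Gamma$ be the explicit Gaussian fundamental solution of $\bar a(t):\nabla^2+Y$. Define linear maps on the symmetric $m_0\times m_0$ matrices by
\[
\mathcal R_kM=\int_{\C^k\setminus\C^{k+1}}\nabla^2_x\Gamma(0;\eta)\,\big((a(\eta)-\bar a(s)):M\big)\,d\eta,
\]
and put $\Phi_{n,k}=(I+\mathcal R_{n-1})\cdots(I+\mathcal R_k)$ for $n>k$, and $\Phi_{k,k}=I$.

\begin{theorem}[A necessary and sufficient condition]\label{T4}
Suppose that the radius $1$ is $2$-admissible and that $\int_0^1\mu_{a,2}(0,\rho)^2\,d\rho/\rho<\infty$. The following are equivalent.
\begin{itemize}
\item[\emph{(a)}] There is $\Theta$ such that $[\nabla^2u]_{2,\C_r}\le\Theta\rho^{-2}[u]_{\C_\rho}$ whenever $0<2r\le\rho\le1$, $u\in W^{2,2}(\C_\rho)$ and $\LL u=0$.
\item[\emph{(b)}] $\sup_{n\ge k\ge1}\|\Phi_{n,k}\|<\infty$.
\end{itemize}
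When they hold, the limit $\lim_n\Phi_{n,k}$ exists for every $k$ if and only if, for every $u$ as in \emph{(a)}, there is a matrix $M$ with $[\nabla^2u-M]_{2,\C_r}\to0$ as $r\to0$.
\end{theorem}

The idea of deciding regularity under a square-Dini condition by the stability of a finite-dimensional system is due to Maz'ya and McOwen \cite{MM1,MM2}, who used it for elliptic equations.

\begin{remark}[Dependence of the constants]
From now on $c$ denotes a positive constant that may change from line to line. It depends only on $\nu$, $B$ and, where present, $p$. Further dependences are shown by subscripts.
\end{remark}

\noindent\emph{Structure of the paper.} Section \ref{S2} contains the preliminaries. In Section \ref{S3} we decompose a function into solutions of a model equation with coefficients depending on $t$ alone, in the spirit of Wang \cite{Wa}. Our main device is to use the single frozen matrix \eqref{bar} at all scales. The errors are then measured in $L^1$, and no decay exponent is lost. Section \ref{S4} combines this decomposition with $L^p$ estimates, in a polynomial approximation scheme of Caffarelli type \cite{Ca}, to prove Theorem \ref{T2}(i). Section \ref{S5} completes the proofs of Theorems \ref{T2} and \ref{T1}, and comments on non-homogeneous drifts. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S6} and \ref{S7}.

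\section{Preliminaries}\label{S2}

\subsection{Some metric properties}

The change $u\mapsto R^{-2}u(\xi\circ D(R)\,\cdot)$ preserves (H1), (H2) and the size of the Hessian. It reduces statements on $\C_R(\xi)$ to statements on $\C_1$, and we use it freely. By (H2), $(Bx)'=0$ and $(E(t)x)'=x'$. By scaling and compactness, there is an integer $l_0\ge1$ such that
\begin{equation}\label{incl}
\C_\rho(\xi)\subset\C_{2^{l_0}\rho}\qquad\text{if }\xi\in\overline{S_0}\text{ and }d(\xi,0)\le\rho .
\end{equation}

With the quasi-distance $d$ and Lebesgue measure, $S_0$ is a space of homogeneous type of infinite measure. Each of its balls lies in a cylinder $\C_r(\eta)$, $\eta\in\overline{S_0}$, of comparable measure, and conversely. So the Lebesgue differentiation theorem holds along cylinders, and we may define the maximal function $\mathsf Mg$ and the sharp maximal function $g^\#$ by means of them. For $1<p<\infty$ and $g\in L^p(S_0)$, the Hardy--Littlewood and Fefferman--Stein inequalities read
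\begin{equation}\label{FS}
\|\mathsf Mg\|_p\le c\|g\|_p,\qquad\|g\|_p\le c\|g^\#\|_p .
\end{equation}
For the second see \cite[Prop.~3.4]{PS}. It extends from bounded functions with bounded support to $L^p$ by density.

\subsection{Mean oscillations}

Jensen's inequality gives $\mu_{g,p}(\xi,r)\le2[g-h]_{p,\C_r(\xi)}$ for every function $h$ of time alone. Hence $\mu_{g,p}(\xi,r)\le c\,\mu_{g,p}(\xi,\rho)$ for $r\le\rho\le2r$. Since also $\|y-z\|\le2Nr$ for $y,z\in K_r$, we get
\begin{equation}\label{mono}
\mu_{g,p}(\xi,r)^p\le c\int_r^{2r}\mu_{g,p}(\xi,\rho)^p\dr,\qquad\mu_{g,p}(\xi,r)\le\omega_g(2Nr).
\end{equation}

\begin{lemma}\label{Lbar}
Let $\bar g$ be as in \eqref{bar}. For $k\ge0$ and $p=1,2$,
\[
[g-\bar g]_{p,\C^k}\le c\sum_{j\ge k}4^{(k-j)/p}\mu_{g,p}(0,r_j),\qquad\|g-\bar g\|_{L^\infty(\C^k)}\le\omega_g(2Nr_k).
\]
\end{lemma}

\begin{proof}
For $-r_k^2<t<0$ we have
\[
\bar g-g_{0,r_k}=\sum_{j>k}\one_{\{t>-r_j^2\}}(g_{0,r_j}-g_{0,r_{j-1}}).
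\]
By Jensen's inequality,
\[
\int_{-r_j^2}^0|g_{0,r_j}-g_{0,r_{j-1}}|^p\,dt\le2^Qr_{j-1}^2\,\mu_{g,p}(0,r_{j-1})^p .
\]
Minkowski's inequality gives the first bound. The second holds because $\bar g(t)$ is a mean of $g(\cdot,t)$ over a subset of $K_{r_k}$.
\end{proof}

\subsection{Fundamental solution and representation formulas}

Let $\bar a(t)$ satisfy (H1), and put $\LB=\bar a(t):\nabla^2+Y$. We quote two results.

\begin{theorem}[See \cite{BP} and {\cite[Thm.~3.5]{BB}}]\label{TG}
The operator $\LB$ has a fundamental solution $\Gamma(\xi;\eta)$. It vanishes for $t\le s$, and for $t>s$ it is a centred Gaussian probability density in $x-E(t-s)y$. Its derivatives in $x,y$ are continuous for $\xi\ne\eta$, and
\[
|\partial_x^\alpha\partial_y^\beta\Gamma(\xi;\eta)|\le c_{\alpha,\beta}\,d(\xi,\eta)^{-Q-\sum_iq_i(\alpha_i+\beta_i)} .
\]
\end{theorem}

\begin{theorem}[See {\cite[Thm.~1.4]{BB2}}, for coefficients independent of $x$]\label{TLp}
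For $1<p<\infty$ and $v\in W^{2,p}(\R^{N+1})$,
\[
\|v\|_{W^{2,p}}\le c\big(\|\LB v\|_p+\|v\|_p\big).
\]
\end{theorem}

Write $\G g(\xi)=\int\Gamma(\xi;\eta)g(\eta)\,d\eta$, so that $\LB\G g=-g$. If $g$ vanishes for $t<-r^2$, then
\begin{equation}\label{Gp}
\|\G g\|_{L^p(S_0)}\le r^2\|g\|_{L^p(S_0)},\qquad\|\nabla^2\G g\|_{L^p(S_0)}\le c\|g\|_{L^p(S_0)} .
\end{equation}
The first bound holds for $1\le p\le\infty$, because $\Gamma$ has integral $1$ in $x$ and in $y$. The second holds for $1<p<\infty$: scale to $r=1$, take $g$ smooth, and apply Theorem \ref{TLp} to $\G g$ times a cutoff in time.

In the variables $(E(-t)x,t)$, the coefficients of $\LB$ depend on $t$ alone. Mollifying in these space variables gives Duhamel's formula in the following form. Let $v,g_0,g_1\in L^p(S_0)$, $1\le p<\infty$, vanish for all sufficiently negative $t$, and let $\LB v=g_0+\nabla\cdot g_1$ in distributions. Then
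\begin{equation}\label{Duh}
v=-\G g_0+\int\nabla_y\Gamma(\cdot\,;\eta)\cdot g_1(\eta)\,d\eta .
\end{equation}
For $\bar a=I$ we write $\LL_0,\Gamma_0,\G_0$, and we denote by $\mathcal P_\tau$ the semigroup with kernel $\Gamma_0(x,\tau;y,0)$.

\section{Operators with coefficients depending on $t$ alone}\label{S3}

\begin{lemma}[Interior estimates]\label{Lint}
Let $w\in L^1(\C_r)$ solve $\LB w=0$, and put $W=r^{-2}[w]_{\C_r}$. Then all $x$-derivatives of $w$ are Lipschitz continuous on $\overline{\C_{3r/4}}$, and $|\nabla^2w(0)|+r|\nabla^3w(0)|\le cW$. The function
\[
\Pi w=w(0)+\nabla w(0)\cdot x'+\tfrac12\nabla^2w(0)x'\cdot x'+\int_0^t\bar a(s):\nabla^2w(0)\,ds
\]
solves $\LB\,\Pi w=0$. On $\C_\rho$, for $\rho\le3r/4$,
\[
|w-\Pi w|\le cW\frac{\rho^3}{r},\qquad|\nabla^2w-\nabla^2w(0)-x'\cdot\nabla^3w(0)|\le cW\frac{\rho^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Let $r=1$. Take a smooth $\chi$ that equals $1$ on $\C_{7/8}$ and vanishes near the bottom and the sides of $\C_1$. Then
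\[
\LB(\chi w)=w(Y\chi-\bar a:\nabla^2\chi)+2\nabla\cdot(w\,\bar a\nabla\chi).
\]
The right side is supported at positive distance from $\C_{3/4}$. By \eqref{Duh} and Theorem \ref{TG}, $|\partial_x^\beta w|\le c_\beta W$ on $\C_{3/4}$ for all $\beta$. Differentiating the equation in $x$ gives the same bound for $\partial_t\partial^\beta_xw$.

The remaining assertions follow from Taylor's formula. Indeed, on $\C_\rho$ we have $|t|\le\rho^2$ and $|x_i|\le\rho^3$ for $i>m_0$, while $\partial_tw(0,t)=\bar a(t):\nabla^2w(0,t)$. The identity $\LB\,\Pi w=0$ uses $(Bx)'=0$.
\end{proof}

Now let $v\in W^{2,1}(\C^0)$ and $g=\LB v$. For $n\ge1$ define
\begin{equation}\label{defs}
\begin{gathered}
\gamma_n=[g]_{\C^n},\qquad\gamma_0=[v]_{\C^0}+\gamma_1,\qquad e_n=\sum_{k=0}^n2^{k-n}\gamma_k,\\
w_n=v+\G(g\one_{\C^n}),\qquad M_n=\nabla^2w_n(0).
\end{gathered}
\end{equation}
The matrix $M_n$ is well defined, since $\LB w_n=0$ in $\C^n$.

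\begin{proposition}[Dyadic decomposition]\label{Pdec}
For $n\ge1$ the following hold.

\emph{(i)} We have $|M_1|\le ce_1$, $|M_{n+1}-M_n|\le ce_n$, and
\begin{equation}\label{incr}
M_{n+1}-M_n=-\int_{\C^n\setminus\C^{n+1}}\nabla^2_x\Gamma(0;\eta)\,g(\eta)\,d\eta .
\end{equation}

\emph{(ii)} The function $P_n=\Pi w_n$ satisfies $[v-P_n]_{\C_{3r_n/4}}\le cr_n^2e_n$.

\emph{(iii)} Let $\varphi\in C_c^\infty(\C^{n+1})$ satisfy $\int\varphi=0$ and $|\varphi|+r_n^2|\nabla^2\varphi|\le b\,r_n^{-Q-2}$. Then
\[
\Big|\int\varphi\,\nabla^2v\Big|\le c\sum_{k=0}^n\Big(\frac1{r_k}\Big|\int x'\varphi\Big|+b\,\frac{r_n^2}{r_k^2}\Big)\gamma_k .
\]
\end{proposition}

\begin{proof}
Put $z_0=w_1$, and $z_k=w_{k+1}-w_k=-\G(g\one_{\C^k\setminus\C^{k+1}})$ for $k\ge1$. Then $w_n=\sum_{k<n}z_k$, and $\LB z_k=0$ in $\C^{k+1}$. By \eqref{Gp} with $p=1$,
\[
[z_k]_{\C^{k+1}}\le cr_k^2\gamma_k,\qquad[v-w_n]_{\C^n}\le r_n^2\gamma_n .
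\]
Lemma \ref{Lint} thus applies to $z_k$ with $r=r_{k+1}$ and $W\le c\gamma_k$. This gives the bounds in (i). Formula \eqref{incr} follows by differentiating under the integral sign.

On $\C_{3r_n/4}$ we have
\[
|w_n-P_n|\le\sum_{k<n}|z_k-\Pi z_k|\le c\sum_{k<n}\gamma_k\frac{r_n^3}{r_k},
\]
which gives (ii). For (iii), write
\[
\int\varphi\,\nabla^2v=\int(v-w_n)\nabla^2\varphi+\sum_{k<n}\int\varphi\,\nabla^2z_k .
\]
The first term is at most $cb\gamma_n$. In each of the others, insert the expansion of $\nabla^2z_k$ from Lemma \ref{Lint}. Its constant term drops out because $\int\varphi=0$.
\end{proof}

\section{Operators with coefficients depending on $(x,t)$}\label{S4}

\subsection{Sobolev estimates}

We need $L^p$ estimates under the smallness condition \eqref{V}. The proof follows Krylov's method \cite{Kr}, which was applied to KFP operators in \cite{DY1,BB2}. We give it because \eqref{V} differs from the hypothesis of \cite{BB2}.

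\begin{proposition}\label{PLp}
Let $1<p<\infty$. Suppose that \eqref{V} holds with $R=1$ and with $\varepsilon_p$ small enough.

\emph{(i)} For each $h\in L^p(S_0)$ vanishing for $t<-1$, there is a unique $v\in W^{2,p}(S_0)$ vanishing for $t<-1$ with $\LL v=h$. It satisfies $\|v\|_{W^{2,p}}\le c\|h\|_p$.

\emph{(ii)} If $r\le1$ and $u\in W^{2,p}(\C_r)$, then
\[
[\nabla^2u]_{p,\C_{2r/3}}\le c\big([\LL u]_{p,\C_r}+r^{-2}[u]_{\C_r}\big).
\]
\end{proposition}

\begin{proof}
(i) Let $v\in W^{2,p}(S_0)$ vanish for $t<-1$, and put $h=\LL v$ and $H=\nabla^2v$. Fix $1<p_1<p_2<p$, and write $\mathsf M_{p_i}g=(\mathsf M|g|^{p_i})^{1/p_i}$. Let $L\ge2$ satisfy $L^2\le1/\varepsilon_p$. We estimate the mean oscillation of $H$ on a cylinder $\C_r(\eta)\subset S_0$ containing a given point $\xi$.

If $r>L$, then $H$ vanishes outside a fraction $L^{-2}$ of the cylinder. Hence $[H]_{\C_r(\eta)}\le L^{-2/p_2'}\mathsf M_{p_2}H(\xi)$.

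If $r\le L$, take $\bar a=a_{\eta,Lr}$ and $g=\LB v=h-(a-\bar a):H$. By \eqref{Duh}, $v=-\G g$. Split $g$ into its parts on $\C_{Lr}(\eta)$ and on the sets $\C_{2\rho}(\eta)\setminus\C_\rho(\eta)$, where $\rho=2^jLr$ and $j\ge0$. Apply \eqref{Gp} with exponent $p_1$ to the first part, and Lemma \ref{Lint} on $\C_\rho(\eta)$ to the others. The mean oscillation of $H$ on $\C_r(\eta)$ is then at most
\[
cL^{(Q+2)/p_1}[g]_{p_1,\C_{Lr}(\eta)}+c\sum_{j\ge0}(2^jL)^{-1}\,\mathsf Mg(\xi).
\]
We have $|g|\le|h|+c|H|$. Since $a$ is bounded, H\"older's inequality and \eqref{V} give
\[
[(a-\bar a):H]_{p_1,\C_{Lr}(\eta)}\le c\,\varepsilon_p^{1/p_1-1/p_2}\,\mathsf M_{p_2}H(\xi).
\]
Combining the two cases,
\[
H^\#\le c_L\mathsf M_{p_1}h+c\big(L^{-2/p_2'}+L^{-1}+L^{(Q+2)/p_1}\varepsilon_p^{1/p_1-1/p_2}\big)\mathsf M_{p_2}H .
\]
Choose $L$ large and then $\varepsilon_p$ small. By \eqref{FS}, $\|H\|_p\le c\|h\|_p$. The equation then bounds $Yv$ and $\LL_0v$, the first inequality in \eqref{Gp} bounds $v$, and interpolation bounds $\nabla v$.

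This a priori estimate is uniform for the matrices $(1-\tau)I+\tau a$, $0\le\tau\le1$. Since $-\G_0h$ solves the problem for $\tau=0$, the method of continuity gives existence.

(ii) By scaling, let $r=1$. For $v$ as in (i),
\[
v(t)=\mathcal P_\sigma v(t-\sigma)-\int_0^\sigma\mathcal P_s\LL_0v(t-s)\,ds .
\]
Average over $\sigma\in(\tau/2,\tau)$, where $\tau\le1$, and use $\Gamma_0\le c(t-s)^{-Q/2}$. This gives $\|v\|_p\le\tau\|\LL_0v\|_p+c\tau^{-1-Q/2}\|v\|_1$. Together with $\|\nabla v\|_p\le c\tau^{1/2}\|\nabla^2v\|_p+c\tau^{-1/2}\|v\|_p$, it yields
\begin{equation}\label{interp}
\|v\|_p+\|\nabla v\|_p\le\delta\|v\|_{W^{2,p}}+c\delta^{-Q-3}\|v\|_1\qquad(0<\delta\le1).
\end{equation}

Let $\rho_n=1-2^{-n}/3$. Take cutoffs $\chi_n$ equal to $1$ on $\C_{\rho_n}$ and to $0$ on $S_0\setminus\C_{\rho_{n+1}}$, with $|\nabla\chi_n|+|\nabla^2\chi_n|+|Y\chi_n|\le c4^n$. Put $X_n=\|\chi_nu\|_{W^{2,p}}$. By (i),
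\[
X_n\le c\|\LL u\|_{L^p(\C_1)}+c4^n\big(\|\chi_{n+1}u\|_p+\|\nabla(\chi_{n+1}u)\|_p\big).
\]
By \eqref{interp}, with $\delta$ a small multiple of $4^{-n}$,
\[
X_n\le4^{-Q-5}X_{n+1}+c\|\LL u\|_{L^p(\C_1)}+c4^{(Q+4)n}\|u\|_{L^1(\C_1)} .
\]
Since $X_n=O(4^n)$, iteration gives the required bound on $X_0$.
\end{proof}

\subsection{The basic estimate at a point}\label{S42}

Let $u\in W^{2,1}(\C^0)$, and let $f=\LL u$ be bounded. Put $F=\|f\|_\infty$ and $H=\nabla^2u$. Define $\bar a$ and $\bar f$ by \eqref{bar}, with $\bar a=I$ for $t\notin(-1,0)$. We apply Section \ref{S3} to
\begin{equation}\label{vg}
v=u+\int_0^t\bar f(s)\,ds,\qquad g=\LB v=f-\bar f-(a-\bar a):H .
\end{equation}
Besides \eqref{defs}, we use the notation $\alpha_n=[a-\bar a]_{\C^n}$ and $\beta_n=[f-\bar f]_{\C^n}$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $\xi=0$ and $R=1$, and put $U=[u]_{\C^0}+F$. By Propositions \ref{PLp}(ii) and \ref{Pdec}(i),
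\begin{equation}\label{start}
[H]_{p,\C^1}+e_1+|M_1|\le cU .
\end{equation}

\textsc{Step I: approximation of $H$ by $M_n$.} We have
\[
\LL(v-P_n)=f-\bar f-(a-\bar a):M_n .
\]
Proposition \ref{PLp}(ii) on $\C_{3r_n/4}$ and Proposition \ref{Pdec}(ii) give
\begin{equation}\label{HM}
[H-M_n]_{p,\C^{n+1}}\le c\big(e_n+[f-\bar f]_{p,\C^n}+[a-\bar a]_{p,\C^n}|M_n|\big).
\end{equation}

\textsc{Step II: the recursion.} By \eqref{vg} and H\"older's inequality,
\[
\gamma_{n+1}\le c\big(\beta_n+\alpha_n|M_n|+[a-\bar a]_{p',\C^n}[H-M_n]_{p,\C^{n+1}}\big).
\]
Since $a$ and $f$ are bounded,
\[
[a-\bar a]_{p',\C^n}\le c\alpha_n^{1/p'},\quad[a-\bar a]_{p,\C^n}\le c\alpha_n^{1/p},\quad[f-\bar f]_{p,\C^n}\le cF^{1/p'}\beta_n^{1/p}.
\]
The two powers of $\alpha_n$ multiply to $\alpha_n$, and this is why $L^1$ oscillations suffice. By \eqref{HM} and Young's inequality,
\[
\gamma_{n+1}\le c\alpha_n^{1/p'}e_n+c\beta_n+c\alpha_n(|M_n|+F).
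\]
Lemma \ref{Lbar} and \eqref{V} give $\alpha_n\le c\varepsilon_p$. We now fix $\varepsilon_p$ so small that Proposition \ref{PLp} holds and the coefficient of $e_n$ above is at most $\frac14$. Since $e_{n+1}=\frac12e_n+\gamma_{n+1}$,
\begin{equation}\label{rec}
e_{n+1}\le\tfrac34e_n+c\beta_n+c\alpha_n(|M_n|+F).
\end{equation}

\textsc{Step III: conclusion.} By Proposition \ref{Pdec}(i), $|M_{n+1}-M_n|\le c_1e_n$ for some constant $c_1\ge1$. Put $\Lambda_n=|M_n|+4c_1e_n+F$. Then \eqref{rec} gives $\Lambda_{n+1}\le(1+c\alpha_n)\Lambda_n+c\beta_n$. By \eqref{start} and \eqref{HM},
\[
[H]_{p,\C^{n+1}}\le c\Lambda_n\le c\exp\Big(c\sum_{k=1}^n\alpha_k\Big)\Big(U+\sum_{k=1}^n\beta_k\Big).
\]
By Lemma \ref{Lbar}, \eqref{mono} and the bound $\mu_f\le2F$,
\[
\sum_{k=1}^n\beta_k\le c\sum_{j=1}^n\mu_f(0,r_j)+c\sum_{j>n}4^{n-j}F\le c\int_{r_n}^1\mu_f(0,\rho)\dr+cF .
\]
The same holds for $\alpha_k$, with $\mu_a$ and $1$ in place of $\mu_f$ and $F$. This proves the estimate for $r_{n+2}<r\le r_{n+1}$, $n\ge1$. The range $\frac14<r\le\frac12$ is covered by \eqref{start}.
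\end{proof}

\section{Continuity of $\nabla^2u$ in space and time}\label{S5}

Fix $\psi\in C_c^\infty(\C_1)$, even in $x$, with $\int\psi=1$. Put
\[
\psi_\rho=\rho^{-Q-2}\psi(D(1/\rho)\,\cdot),\qquad H_\rho(\xi)=\int H(\xi\circ\eta)\psi_\rho(\eta)\,d\eta .
\]
Each $H_\rho$ is continuous, and $H_\rho\to H$ a.e.\ as $\rho\to0$. Let $\gamma_k(\xi)$ be the numbers of Section \ref{S42} after translating $\xi$ to the origin.

The function $\varphi=\psi_{r_{n+1}}-\psi_{r_{n+2}}$ satisfies $\int\varphi=0$ and $\int x'\varphi=0$. Apply Proposition \ref{Pdec}(iii) to it and sum over $n$. For every $m\ge1$ we obtain
\begin{equation}\label{tele}
\sum_{n\ge m}|H_{r_{n+1}}(\xi)-H_{r_{n+2}}(\xi)|\le c\sum_{k\ge0}\min\Big\{1,\frac{r_m^2}{r_k^2}\Big\}\gamma_k(\xi).
\end{equation}
This needs only $u\in W^{2,1}(\C_1(\xi))$ and $f$ bounded.

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
The bound $|H|\le\HH$ follows from part (i) by letting $r\to0$ at Lebesgue points. For the rest, let $R=1$. By \eqref{vg} and Lemma \ref{Lbar},
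\[
\gamma_0(\xi)\le c\HH,\qquad\gamma_k(\xi)\le c\sum_{j\ge k}4^{k-j}\mu(\xi,r_j)\quad(k\ge1).
\]
Let $\lambda$ be any non-negative, non-increasing function with $\lambda(\rho/2)\le4\lambda(\rho)$. Exchanging the order of summation and using \eqref{mono},
\begin{equation}\label{sum}
\sum_{k\ge0}\lambda(r_k)\gamma_k(\xi)\le c\HH\lambda(1)+c\int_0^1\lambda(\rho)\mu(\xi,\rho)\dr .
\end{equation}
If $\lambda\le1$ and $0<h<1$, the last integral is at most
\begin{equation}\label{small}
I_f(h)+\HH I_a(h)+\lambda(h)\big(I_f(1)+\HH I_a(1)\big).
\end{equation}
Taking $\lambda(\rho)=\min\{1,r_m^2/\rho^2\}$, we see that the right side of \eqref{tele} tends to $0$ uniformly in $\xi$ as $m\to\infty$. So $H_{r_n}$ converges uniformly, and we identify $H$ with its continuous limit.

Now fix $\xi,\eta\in S_T$ and put $r=d(\xi,\eta)>0$. Exchanging the two points changes $\kappa$ by a bounded factor. After a translation, we may therefore assume that $\eta=0$ and $\xi\in\overline{S_0}$. If $r>r_{l_0+2}$, then $\kappa(1)\ge1/c$ and \eqref{E2} is immediate.

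Otherwise choose $n\ge1$ so that $\rho=r_{n+l_0+1}$ lies in $[r,2r)$. By \eqref{incl}, the function
\[
\varphi=\psi_\rho(\xi^{-1}\circ\cdot)-\psi_\rho
\]
is supported in $\C^{n+1}$. Its integral is zero, and its first moment in the diffusive variables equals $\xi$'s component $x'$, because $(E(t)x)'=x'$. By left invariance it satisfies the hypothesis of Proposition \ref{Pdec}(iii) with $b=c$. Hence
\[
|H_\rho(\xi)-H_\rho(0)|\le c\sum_{k\le n}\kappa(r_k)\gamma_k(0).
\]
By \eqref{tele}, at each of the points $\zeta=\xi$ and $\zeta=0$,
\[
|H(\zeta)-H_\rho(\zeta)|\le c\sum_{k\ge0}\kappa(r_k)\gamma_k(\zeta).
\]
Adding these inequalities and using \eqref{sum} with $\lambda=\kappa$ gives \eqref{E2}. Uniform continuity follows from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textsc{Step I: $H$ is locally bounded.} This is a local and qualitative claim. After a translation and a dilation, we may assume that $u\in W^{2,1}(\C_2)$ and that $\int_0^{2N}\omega_a(\rho)\,d\rho/\rho$ is as small as we wish. It suffices to bound $H$ on $\C_1$.

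Put $\Omega_j=\C_{2-2^{-j}}$ and $R_j=c_02^{-j}$. Here $c_0\in(0,1)$ is so small that $\C_{R_j}(\xi)\subset\Omega_{j+1}$ for all $\xi\in\Omega_j$. Integration by parts shows that $|H_{r_2}(\xi)|\le c\gamma_0(\xi)$. So \eqref{tele} gives $|H(\xi)|\le c\sum_k\gamma_k(\xi)$ at Lebesgue points.

Apply this inequality, rescaled, on $\C_{R_j}(\xi)$. Estimate $\gamma_k$ by \eqref{vg} and the second bound of Lemma \ref{Lbar}. We get, a.e.\ on $\Omega_j$,
\[
|H|\le c_uR_j^{-Q-4}+\mathcal K_j|H|,\qquad\mathcal K_jh(\xi)=c\sum_{k\ge1}\omega_a(2NR_jr_k)\,[h]_{\C_{R_jr_k}(\xi)} .
\]
The constant $c_u$ depends on $u$ and $f$, but not on $j$.

By our normalization, the sum of the weights in $\mathcal K_j$ is at most $\theta=2^{-Q-5}$. So $\mathcal K_j1\le\theta$. Since right translations preserve the measure, also $\|\mathcal K_jh\|_{L^1(\Omega_j)}\le\theta\|h\|_{L^1(\Omega_{j+1})}$. Put $\lambda_j=2c_uR_j^{-Q-4}$. Then $\theta\lambda_{j+1}=\lambda_j/2$, and therefore
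\[
(|H|-\lambda_j)_+\le\mathcal K_j(|H|-\lambda_{j+1})_+\qquad\text{on }\Omega_j .
\]
Integrating and iterating,
\[
\|(|H|-\lambda_0)_+\|_{L^1(\C_1)}\le\theta^j\|H\|_{L^1(\C_2)}\longrightarrow0 .
\]
Hence $H\in L^\infty_{\rm loc}(S_T)$. By the equation and interpolation, $u\in W^{2,2}_{\rm loc}(S_T)$.

\textsc{Step II: the estimates.} Since $\omega_a$ is non-decreasing, $\omega_a(\rho)\log(1/\rho)\le A$ for $\rho<1$. By \eqref{mono}, the radius
\[
R=\frac{\varepsilon_2}{2N}\,e^{-(1+A)/\varepsilon_2}
\]
is $2$-admissible, and $R^{-2}\le ce^{cA}$. Again by \eqref{mono}, $I_g(r)\le\int_0^{2Nr}\omega_g(\rho)\,d\rho/\rho$. So Theorem \ref{T2}(ii) applies with $p=2$ and gives the bound on $H$. The bound on $Yu$ follows from the equation.

Finally, \eqref{E2} implies \eqref{E1}, because $\kappa(\rho/2N)\le4N^2\kappa(\rho)$ and $\kappa(R)\le R^{-2}\kappa(1)$. The last factor $R^{-2}$ is absorbed by enlarging $c$ in the definition of $\HH$.
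\end{proof}

\begin{remark}[Other drifts and lower order terms]
The qualitative conclusion does not need the homogeneity in (H2). Let $B$ be any real matrix for which $\Delta+Y$ is hypoelliptic. Let $\LL u+b\cdot\nabla u+b_0u=f$, where $a,b,b_0,f$ are bounded and Dini continuous in $x$, uniformly in $t$, and let $u\in W^{2,\infty}_{\rm loc}$. Then $\nabla^2u$ is continuous in $(x,t)$.

Indeed, hypoellipticity means that the pair formed by $B$ and the inclusion $\R^{m_0}\subset\R^N$ is controllable. By Brunovsk\'y's normal form \cite{Br}, a linear change of $x$ turns $\LL$ into an operator satisfying (H1) and (H2), plus a term $Kx\cdot\nabla$ with $K$ a constant $m_0\times N$ matrix. The Dini conditions for $|\cdot|$ and for $\|\cdot\|$ are equivalent. The functions $u$ and $\nabla u$ are locally H\"older continuous by \cite[Thm.~4.2]{BB}. So all the lower order terms can be moved to the right side, and Theorem \ref{T1} applies to $\chi u$ for every cutoff $\chi$.
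\end{remark}

\section{Optimality of the estimates}\label{S6}

In this section $\rho$ stands for $\sqrt{-s}$ when $s<0$ is a time variable. The hypotheses on $\omega$ give
\begin{equation}\label{conc}
\omega(\rho)\min\{1,h/\rho\}\le\omega(h)\qquad(\rho,h>0).
\end{equation}
Consequently, if $|\varphi|\le1$ and $\varphi$ has Lipschitz constant at most $c$, the function $\omega(\rho)\varphi(D_0(1/\rho)y)$ has partial modulus of continuity at most $c\,\omega$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Call $J_1,J_2$ the two terms on the right of \eqref{E3}. It suffices to give one example for each. In both we take $u=-\G_0f$, with $f$ supported in $-1\le s\le0$. By scaling, both choices below satisfy $|\nabla^2\mathcal P_{t-s}f(\cdot,s)|\le c\,\omega(\rho)\rho^{-2}$ for $s<t\le0$. This is integrable in $s$. So we may differentiate under the integral sign, and $\nabla^2u$ is bounded and continuous on $\overline{S_0}$.

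\emph{The term $J_1$.} Choose $\varphi\in C_c^\infty(K_1)$ with $|\varphi|\le1$ and
\[
c_1=\int\partial^2_{x_1}\Gamma_0(0;y,-1)\varphi(y)\,dy>0 .
\]
For $0<\delta<1$, let $f=\omega(\rho)\varphi(D_0(1/\rho)y)\one_{\{\rho<\delta r\}}$. By homogeneity and \eqref{conc},
\[
|\partial^2_{x_1}u(0)|=2c_1\int_0^{\delta r}\omega(\rho)\dr\ge2c_1\delta J_1 .
\]
If $\delta$ is small, the support of $f$ lies at distance at least $r/c$ from $\xi$. Theorem \ref{TG} then gives $|\nabla^2u(\xi)|\le c\delta^{Q+2}\omega(r)\le c\delta^{Q+2}J_1$. A small fixed $\delta$ gives the claim.

\emph{The term $J_2$.} Let $x'\ne0$ and $\mathbf e=x'/|x'|$, and take $f=\omega(\rho)\sin(\mathbf e\cdot y'/\rho)\one_{\{r<\rho<1\}}$. On functions of $y'$, $\mathcal P_\tau$ is the heat semigroup. Hence $\partial^2_{\mathbf e}u(0)=0$. Since $|x'|\le r$ and $|t|\le r^2$,
\[
\partial_{\mathbf e}^2u(\xi)=\int_{-1}^{-r^2}\frac{\omega(\rho)}{\rho^2}\,e^{-(t-s)/\rho^2}\sin\frac{|x'|}{\rho}\,ds\ge\frac{J_2}{c}.\qedhere
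\]
\end{proof}

For these data, the right side of \eqref{E1} is at most $c(J_1+J_2)$. Indeed, by \eqref{conc}, both $r^2\int_r^1\omega(\rho)\rho^{-3}\,d\rho$ and $r\int_0^1\omega(\rho)\rho^{-1}\,d\rho$ are at most $J_1$.

The next proof uses positivity on the Fourier side, a device familiar from Montgomery-Smith's blow-up example \cite{MS}.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $a=(1-\phi)I$, where
\begin{equation}\label{phi}
\phi(y,s)=\omega(\rho)\cos(y_j/\rho^{q_j})\one_{\{-1<s<0\}} .
\end{equation}
Then $\nu=\frac12$ is allowed, and $\omega_a\le c\,\omega$. Take a smooth $\chi(t)$ equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. Put
\[
u_0=-\chi(t)e^{-t}\cos x_1,\qquad u_{n+1}=-\G_0(\phi\,\Delta u_n),\qquad u=\sum_{n\ge0}u_n .
\]
Once convergence is proved, we have $\LL u=\LL_0u_0=\chi'(t)e^{-t}\cos x_1$.

\textsc{Step I: positivity and convergence.} For $\kk\in\R^N$ put $\kk(\tau)=e^{\tau B^T}\kk$. A direct computation gives
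\[
\mathcal P_\tau e^{i\kk\cdot x}=\exp\Big(-\int_0^\tau|\kk(\sigma)'|^2d\sigma\Big)e^{i\kk(\tau)\cdot x}.
\]
So $-\Delta\mathcal P_\tau$ maps $e^{i\kk\cdot x}$ to a non-negative multiple of $e^{i\kk(\tau)\cdot x}$, and the integral of this multiple over $\tau>0$ is at most $1$. Also, $\phi(\cdot,s)$ is the Fourier transform of a positive measure of mass at most $\frac12$.

By induction, for $-1<t<0$ we have $\Delta u_n(x,t)=\int e^{i\kk\cdot x}\,d\mm_{n,t}(\kk)$, where $\mm_{n,t}$ is a \emph{positive} measure and
\[
\int_{-1}^0\mm_{n,t}(\R^N)\,dt\le2^{1-n}.
\]
Hence $u_{n+1}(\cdot,t)$ is the Fourier transform of a measure of total variation at most $2^{-n}$. For $t\le T<0$, this measure is supported in $\{|\kk|\le c_T(n+1)\}$. So $|u|\le c$ on $S_0$, and the series converges uniformly on $S_T$ together with all its $x$-derivatives. This proves all the assertions except \eqref{E4}.

\textsc{Step II: the low frequencies.} Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis, and note that $B^T\mathbf e_1=0$. Unwinding the recursion, for $n\ge1$,
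\begin{equation}\label{chain}
\mm_{n,t}=2^{-n-1}\sum_{\pm}\int_{-1<s_1<\dots<s_n<t}e^{-s_1}\prod_{i=1}^n\omega(\rho_i)b_i\ \delta_{\kk_n(t)}\,ds_1\cdots ds_n .
\end{equation}
Here $\rho_i=\sqrt{-s_i}$, $s_{n+1}=t$, the sum runs over the $2^{n+1}$ choices of signs in $\kk_n$, and
\begin{gather*}
\kk_i(\sigma)=\pm\mathbf e_1+\sum_{l\le i}\pm D_0(1/\rho_l)\,e^{(\sigma-s_l)\rho_l^{-2}B^T}\mathbf e_j,\\
b_i=|\kk_i(s_{i+1})'|^2\exp\Big(-\int_{s_i}^{s_{i+1}}|\kk_i(\sigma)'|^2d\sigma\Big).
\end{gather*}
The formula for $\kk_i$ uses the homogeneity of $E$.

Let $\theta\in(0,\frac14)$ be small. Given $r\le1$, let $L\ge0$ be the integer with $\theta^{L+1}<r\le\theta^L$, and let $-r^2<t<0$. In \eqref{chain} keep only those times $s_i$ that lie in distinct intervals of the family
\[
(-4\theta^{2m},-\theta^{2m}),\qquad1\le m\le L-1 .
\]
Then $\rho_1\le2\theta$, $\rho_{i+1}\le2\theta\rho_i$ and $r\le\theta\rho_n$. Summing a geometric series, we get $|D_0(r)\kk_n(t)|\le c_1$ for a constant $c_1\ge1$, and
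\[
\rho_i\,\kk_i(\sigma)'=\pm\big(e^{\tau B^T}\mathbf e_j\big)'+O(\theta),\qquad\tau=\frac{\sigma-s_i}{\rho_i^2}\in[0,1].
\]
Write $q_j=2h+1$. Then
\[
(e^{\tau B^T}\mathbf e_j)'=\frac{\tau^h}{h!}\big((B^T)^h\mathbf e_j\big)',
\]
and the last vector is non-zero because the blocks $B_i^T$ are injective. At $\sigma=s_{i+1}$ we have $\tau\ge\frac12$. So, for a small fixed $\theta$, there is $c_0\in(0,1)$ such that $b_i\ge c_0\rho_i^{-2}$.

The integral of $\omega(\rho)\rho^{-2}\,ds$ over the $m$-th interval is at least $\omega(\theta^m)$. We now sum over all subsets of the family of intervals; the empty set corresponds to $\mm_{0,t}$. The measure $\mm_t=\sum_n\mm_{n,t}$ then satisfies
\[
\mm_t\{|D_0(r)\kk|\le c_1\}\ge\prod_{m=1}^{L-1}\big(1+c_0\,\omega(\theta^m)\big)\ge\frac1c\exp\Big(\frac1c\int_r^1\omega(\rho)\dr\Big).
\]

\textsc{Step III: conclusion.} Choose $\varphi\in C_c^\infty(K_1)$ with $\widehat\varphi\ge0$ everywhere and $\widehat\varphi\ge1$ on $\{|\kk|\le c_1\}$. A multiple of the convolution square of a narrow even bump will do. Then
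\[
r^{-Q}\int\Delta u(x,t)\,\varphi(D_0(1/r)x)\,dx=\int\widehat\varphi(D_0(r)\kk)\,d\mm_t(\kk)\ge\mm_t\{|D_0(r)\kk|\le c_1\}.
\]
Averaging over $t\in(-r^2,0)$ gives \eqref{E4}.
\end{proof}

If $\omega$ is not a Dini modulus, \eqref{E4} shows that $\nabla^2u$ is unbounded near the origin. If $\omega(\rho)=\frac12\min\{1,\rho/\delta\}$ and $\delta\to0$, it shows that the factor $e^{cA}$ in Theorem \ref{T1} cannot be replaced by $e^{o(A)}$.

\section{Beyond the Dini condition}\label{S7}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\sigma_n=[a-\bar a]_{2,\C^n}$ and $\delta_k=(\sum_{n\ge k}\sigma_n^2)^{1/2}$. By Lemma \ref{Lbar}, \eqref{mono} and Young's inequality for sequences, $\delta_0<\infty$. Hence $\delta_k\to0$.

\textsc{Step I: the perturbed system.} Let $k\ge1$, let $u\in W^{2,2}(\C^{k-1})$ solve $\LL u=0$, and put $U=r_k^{-2}[u]_{\C^{k-1}}$. Dyadic dilations only shift the index in \eqref{bar}. So Section \ref{S42} applies on $\C^{k-1}$, with the same $\bar a$ and with $p=2$. It produces $M_n$ and $e_n$ for $n\ge k$. By \eqref{start}, \eqref{HM} and \eqref{rec},
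\begin{equation}\label{sys}
\begin{gathered}
{[H]}_{2,\C^k}+e_k+|M_k|\le cU,\qquad e_{n+1}\le\tfrac34e_n+c\sigma_n|M_n|,\\
[H-M_n]_{2,\C^{n+1}}\le c(e_n+\sigma_n|M_n|).
\end{gathered}
\end{equation}
Now $g=-(a-\bar a):H$, and $|\nabla^2_x\Gamma(0;\cdot)|\le cr_n^{-Q-2}$ on $\C^n\setminus\C^{n+1}$. So \eqref{incr} reads
\[
M_{n+1}=(I+\mathcal R_n)M_n+Z_n,\qquad|Z_n|\le c\sigma_n[H-M_n]_{2,\C^n}.
\]
The last average is at most $cU$ if $n=k$. If $n>k$, it is at most $c(e_{n-1}+\sigma_{n-1}|M_{n-1}|)$, by \eqref{sys} and Proposition \ref{Pdec}(i).

Put $M_n^*=\max_{k\le j\le n}|M_j|$. By \eqref{sys} and the Cauchy--Schwarz inequality,
\begin{equation}\label{l2}
\Big(\sum_{j=k}^ne_j^2\Big)^{1/2}\le c(U+\delta_kM_n^*),\qquad\sum_{j=k}^n|Z_j|\le c\delta_k(U+\delta_kM_n^*).
\end{equation}
Moreover,
\begin{equation}\label{var}
M_n=\Phi_{n,k}M_k+\sum_{j=k}^{n-1}\Phi_{n,j+1}Z_j .
\end{equation}

\textsc{Step II: (b) implies (a).} Let $\Theta_1$ be the supremum in (b). By \eqref{l2} and \eqref{var},
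\[
M_n^*\le c\Theta_1\big(U+\delta_kU+\delta_k^2M_n^*\big).
\]
There is $k_0$, independent of $u$, such that for $k\ge k_0$ this gives $M^*_n\le c\Theta_1U$. By \eqref{sys} and \eqref{l2}, $[H]_{2,\C^n}\le c\Theta_1U$ for all $n\ge k$.

For general $\rho$, use the least $k\ge k_0$ with $r_{k-1}\le\rho$; then $\rho/r_k\le2^{k_0+1}$. The remaining radii $r_k<r\le\rho/2$ are covered by Proposition \ref{PLp}(ii). This proves (a).

\textsc{Step III: (a) implies (b).} Fix $k$ and a symmetric matrix $M$ with $|M|=1$. Let
\[
P=\tfrac12Mx'\cdot x'+\int_0^t\bar a(s):M\,ds,
\]
so that $\LB P=0$. Proposition \ref{PLp}(i), rescaled, gives a function $z$ with
\[
\LL z=-(a-\bar a):M\ \text{ in }\C^{k-1},\qquad r_k^{-2}[z]_{\C^{k-1}}\le c\sigma_{k-1}.
\]
Then $u=P+z$ solves $\LL u=0$ in $\C^{k-1}$, and $U\le c$.

By \eqref{sys}, $[g]_{\C^k}\le\sigma_k[H]_{2,\C^k}\le c\sigma_{k-1}$. The function $w_k-P=z+\G(g\one_{\C^k})$ is annihilated by $\LB$ in $\C^k$. So \eqref{Gp} and Lemma \ref{Lint} give $|M_k-M|\le c\sigma_{k-1}$.

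By (a), \eqref{sys} and \eqref{l2}, we have $M_n^*\le c(1+\Theta)+c\delta_kM_n^*$. For large $k$ it follows that
\[
M_n^*\le c(1+\Theta),\qquad|M_k-M|+\sum_{j\ge k}|Z_j|\le c(1+\Theta)\delta_{k-1}.
\]
Rewrite \eqref{var} as
\begin{equation}\label{var2}
\Phi_{n,k}M=M_n-\Phi_{n,k}(M_k-M)-\sum_{j=k}^{n-1}\Phi_{n,j+1}Z_j .
\end{equation}
Since $M$ is arbitrary,
\[
\|\Phi_{n,k}\|\le c(1+\Theta)\Big(1+\delta_{k-1}\max_{k\le j\le n}\|\Phi_{n,j}\|\Big).
\]
Choose $k_1$ so large that this holds for $k\ge k_1$, and that $c(1+\Theta)\delta_{k_1-1}\le\frac12$. Taking the maximum over $k_1\le k\le n$, we obtain $\|\Phi_{n,k}\|\le2c(1+\Theta)$ for $n\ge k\ge k_1$. The finitely many earlier factors are bounded, so (b) holds.

\textsc{Step IV: limits.} Assume (a) and (b). For every solution, Step II and \eqref{l2} show that $M_n$ is bounded, that $e_n\to0$, and that $\sum|Z_j|<\infty$. By \eqref{sys}, $H$ has a limit in $L^2$ mean at the origin exactly when $M_n$ converges.

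If all the sequences $(\Phi_{n,k})_n$ converge, then so does $M_n$, by \eqref{var} and dominated convergence. Conversely, suppose that $M_n$ converges for every solution. Put
\[
o_k=\limsup_{n,n'\to\infty}\|\Phi_{n,k}-\Phi_{n',k}\|\le2\Theta_1 .
\]
By \eqref{var2}, $o_k\le c(1+\Theta)\delta_{k-1}\sup_{j\ge k}o_j$ for large $k$. Hence $o_k=0$ for large $k$. Since $\Phi_{n,k}=\Phi_{n,k+1}(I+\mathcal R_k)$, the same is true for every $k$.
\end{proof}

\begin{remark}
Let $\omega(\rho)=1/\log(e^2/\rho)$ for $\rho\le1$, and $\omega=\frac12$ for $\rho>1$. This modulus is square-Dini but not Dini. For the coefficient \eqref{phi}, Theorem \ref{T3}(ii) gives a solution whose Hessian averages over $\C_r$ blow up.

Now replace the cosine in \eqref{phi} by a sine. Then $\bar a=I$ and $a-I$ is odd in $y$, while $\nabla_x^2\Gamma_0(0;y,s)$ is even in $y$. So $\mathcal R_k=0$ for all $k$. By Theorem \ref{T4}, applied after a dyadic dilation, the Hessian of every $W^{2,2}$ solution of $\LL u=0$ has a finite limit in mean at the origin. The two coefficients have the same modulus of continuity and differ only by a phase.
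\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} S. Biagi, M. Bramanti, \emph{Schauder estimates for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and H\"older continuous in space}, arXiv:2205.10270.

\bibitem{BB2} S. Biagi, M. Bramanti, \emph{Global Sobolev theory for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and VMO in space}, arXiv:2405.09358.

\bibitem{BBS} S. Biagi, M. Bramanti, B. Stroffolini, \emph{KFP operators with coefficients measurable in time and Dini continuous in space}, J. Evol. Equ. 24 (2024); arXiv:2305.11641.

\bibitem{BP} M. Bramanti, S. Polidoro, \emph{Fundamental solutions for Kolmogorov-Fokker-Planck operators with time-depending measurable coefficients}, Math. Eng. 2 (2020); arXiv:2002.12042.

\bibitem{Br} P. Brunovsk\'y, \emph{A classification of linear controllable systems}, Kybernetika 6 (1970), 173--188.

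\bibitem{Ca} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{CHM} P.-E. Chaudru de Raynal, I. Honor\'e, S. Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, arXiv:1810.12227.

\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, \emph{On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators}, arXiv:1912.08762.

\bibitem{DK} H. Dong, S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

\bibitem{DW} H. Dong, W. Wang, \emph{Several counterexamples to kinetic Schauder estimates}, arXiv:2607.20682.

\bibitem{DY1} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in nondivergence form}, Arch. Ration. Mech. Anal. 245 (2022).

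\bibitem{DY2} H. Dong, T. Yastrzhembskiy, \emph{Global Schauder estimates for kinetic Kolmogorov-Fokker-Planck equations}, arXiv:2209.00769.

\bibitem{EM} L. Escauriaza, S. Montaner, \emph{Some remarks on the $L^p$ regularity of second derivatives of solutions to non-divergence elliptic equations and the Dini condition}, arXiv:1606.05577.

\bibitem{HW} C. Henderson, W. Wang, \emph{Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation}, Discrete Contin. Dyn. Syst. 44 (2024).

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{IR} E. Ipocoana, A. Rebucci, \emph{Pointwise estimates for degenerate Kolmogorov equations with $L^p$-source term}, J. Evol. Equ. 22 (2022).

\bibitem{JMV} T. Jin, V. Maz'ya, J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

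\bibitem{Ko} A. Kolmogorov, \emph{Zuf\"allige Bewegungen}, Ann. of Math. 35 (1934), 116--117.

\bibitem{Kr} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{LP} E. Lanconelli, S. Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.

\bibitem{Lo} A. Loher, \emph{Quantitative Schauder estimates for hypoelliptic equations}, arXiv:2305.00463.

\bibitem{LPP} G. Lucertini, S. Pagliarani, A. Pascucci, \emph{Optimal Schauder estimates for kinetic Kolmogorov equations with time measurable coefficients}, arXiv:2304.13392.

\bibitem{MM1} V. Maz'ya, R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011); arXiv:1004.1618.

\bibitem{MM2} V. Maz'ya, R. McOwen, \emph{Second-order differentiability for solutions of elliptic equations in the plane}, arXiv:1303.3254.

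\bibitem{MS} S. Montgomery-Smith, \emph{Finite time blow up for a Navier-Stokes like equation}, Proc. Amer. Math. Soc. 129 (2001), 3025--3029.

\bibitem{Ng} L. Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem{PRS} S. Polidoro, A. Rebucci, B. Stroffolini, \emph{Schauder type estimates for degenerate Kolmogorov equations with Dini continuous coefficients}, arXiv:2102.10381.

\bibitem{PS} G. Pradolini, O. Salinas, \emph{Commutators of singular integrals on spaces of homogeneous type}, Czechoslovak Math. J. 57 (2007), 75--93.

\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006), 637--642.

\end{thebibliography}

\end{document}
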